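\documentclass[a4paper,10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\nf}{\mathfrak{n}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\rf}{\mathfrak{r}}
\newcommand{\sfr}{\mathfrak{s}}
\newcommand{\uf}{\mathfrak{u}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\zz}{\mathfrak{z}}
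\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Od}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\qmod}{{/\!\!/}}

\begin{document}
\title{Sheets of Symmetric Lie Algebras and Real Parabolic Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\g=\kk\oplus\pp$ be a complex semisimple symmetric Lie algebra of arbitrary type. We classify the $K$-sheets of $\pp$ and determine the orbits contained in each of them. The answer is given by parabolic induction in the associated real form, transported by the Kostant--Sekiguchi correspondence, together with a uniform criterion for a nilpotent $K$-orbit to be rigid. We also prove that the normalization of every $K$-sheet is smooth, and that the components of its Slodowy slices are normalized by affine spaces. In types BDI, CI, CII and DIII the classification becomes a rule on signed Young diagrams.
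\end{abstract}

\section*{Introduction}

Let $\g$ be a complex semisimple Lie algebra with adjoint group $G$, and let $\theta$ be an involution of $\g$ with eigenspaces $\kk$ and $\pp$ for $+1$ and $-1$. The connected subgroup $K\subset G$ with Lie algebra $\kk$ acts on $\pp$. A \emph{$K$-sheet} is an irreducible component of one of the sets $\pp^{(m)}:=\{x\in\pp\mid\dim K.x=m\}$. The \emph{$G$-sheets} of $\g$ are defined in the same way.

\smallskip

The theory of $G$-sheets rests on the induction of nilpotent orbits of Lusztig and Spaltenstein \cite{LS}. Borho and Kraft \cite{BK,Bo} showed that $G$-sheets correspond to conjugacy classes of pairs formed by a Levi subalgebra and a rigid nilpotent orbit in it. The orbits in a sheet are obtained from this pair by induction. Katsylo \cite{Kat} described sheets through Slodowy slices, and Im Hof \cite{IH} proved that they are smooth for classical $\g$.

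\smallskip

For $K$-sheets, a complete description was obtained by Bulois when $\g=\gl_N$ \cite[Theorem~4.1.2]{Bu}: they are disjoint and smooth, and each is recovered from a Slodowy slice. He also proved smoothness for all classical $\g$, and raised the problem of extending the description to the other types \cite[\S4.2(5)]{Bu}. The closest later work is that of Bulois and Hivert \cite{BH}. They showed, in all types, that a $K$-sheet is the union of the Jordan classes which are \emph{slice induced} from its dense class, and they treated type $\mathrm G_2$, where a singular $K$-sheet occurs. Slice induction is defined by asking whether a class meets a Slodowy slice, and no general rule for deciding this is given. To our knowledge, the $K$-sheets and their nilpotent orbits had not been classified outside the group case and types A and $\mathrm G_2$. Both papers name the lack of a good parabolic induction on $\pp$ as an obstacle.

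\smallskip

We show that the missing induction is ordinary parabolic induction in the real form $\g_\R$ attached to $\theta$. Our main result, Theorem~\ref{main}, holds for every symmetric pair and has three parts.
\begin{itemize}
\item $K$-sheets correspond to pairs $(\lf,\Od)$, where $\lf$ is a Levi subalgebra of a real parabolic subalgebra and $\Od\subset\lf\cap\pp$ is a rigid nilpotent orbit. A nilpotent orbit $K.e$ is rigid exactly when the normalization of $\overline{G.e}$ is smooth in codimension $2$ and the centre of the reductive centralizer of $e$ lies in $\kk$.
\item The orbits in a $K$-sheet are the Kostant--Sekiguchi transforms of the real orbits induced from $(\lf,\Od)$.
\item The normalization of a $K$-sheet is smooth. The normalization of each component of one of its Slodowy slices is an affine space.
\end{itemize}
Disjointness and smoothness themselves fail in general, see \S\ref{comments}.

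Section~\ref{general} collects the results that we quote. In Section~\ref{nahm} we construct an orbit-preserving homeomorphism between the elements with real spectrum in $\pp$ and in $\g_\R$. For classical $\g$ such a homeomorphism is due to Chen and Nadler \cite{CN}, who use quiver varieties. We use Nahm's equations, which work in all types. Their application to orbits goes back to Kronheimer \cite{Kr}. Vergne \cite{Ve}, Biquard and Bielawski (see \cite{Bi}) used them to compare real and symmetric orbits one at a time, and the variational method is Donaldson's \cite{Do}. What we need in addition is continuity across different orbits, so we give a full proof.

Section~\ref{sheets} contains the classification and the results on normalizations. It relies on the deformation theory of Namikawa and Losev, and on the idea of \cite{Bu} of viewing $\pp$ as the fixed locus of $-\theta$. Section~\ref{classical} treats the classical pairs not of type~A, and Section~\ref{last} assembles the main theorem. Induction of real nilpotent orbits is familiar from representation theory \cite{Ba,Oh}, and a link with asymptotic cones of semisimple $K$-orbits was studied by Nishiyama \cite{Ni}.

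\section{Generalities}\label{general}

\subsection{Notation and basics}

We write $\kappa$ for the Killing form and $\iota:=-\theta$, so that $\pp$ is the fixed locus of $\iota$. For $Z\subset\g$, the set of points of $Z$ whose orbit has maximal dimension is $Z^\bullet$. Connected subgroups are denoted by the capital letter matching their Lie algebra. We use the following standard facts.
\begin{itemize}
\item[(F1)] For $x\in\pp$, $\dim G.x=2\dim K.x$. Each fibre of $\pp\to\pp\qmod K$ contains finitely many orbits, and a Cartan subspace is finite over $\pp\qmod K$ \cite{KR}.
\item[(F2)] A nonempty closed subset of $\pp^{(m)}$ which is stable under $K\times\C^\times$ contains a nilpotent element \cite[38.6.9]{TY}. The same holds for $G$ acting on $\g$ \cite{BK}.
\item[(F3)] Let $\qq=\lf\oplus\nf$ be a parabolic subalgebra and $\Od_L\subset\lf$ a nilpotent $L$-orbit. For $y\in\Od_L+\nf$ one has $\dim G.y\le\dim\Od_L+2\dim\nf$. The points where equality holds form one dense $Q$-orbit, and satisfy $\g^y\subset\qq$ \cite{LS}.
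\end{itemize}

\subsection{The real form}\label{realform}

Choose a compact conjugation $\tau$ commuting with $\theta$ and put $x^*:=-\tau(x)$. The fixed points of $\theta\tau$ form a real form $\g_\R=\kk_\R\oplus\pp_\R$. The subscript $\R$ on a subspace means intersection with $\g_\R$. The connected group $K_\R$ is maximal compact in both $K$ and $G_\R$. We give $\g$ the Euclidean product $\langle x,y\rangle:=\operatorname{Re}\kappa(x,y^*)$. The Hermitian elements, those with $x^*=x$, form $\pp_\R\oplus i\kk_\R$.

A \emph{real Levi subalgebra} is a centralizer $\lf=\g^s$ with $s\in\pp_\R$. The $\lf_\R$ are the $\theta$-stable Levi factors of the parabolic subalgebras of $\g_\R$. We set $K_L:=(K\cap L)^\circ$.

A \emph{model pair} is a pair $(s,e)\in\pp_\R\times\pp$ such that $[s,e]=0$ and $h:=[e,e^*]$ satisfies $[h,e]=2e$. To it we attach the nilpotent element
\[
E:=\tfrac12(e+e^*-ih)\in\g^s_\R .
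\]
It is conjugate to $e$ under $G^s$. The Kostant--Sekiguchi correspondence for $\lf=\g^s$ (\cite{Se}, \cite[\S9.5]{CM}) says that each nilpotent $K_L$-orbit $\Od\subset\lf\cap\pp$ contains such an $e$, and that $\Od\mapsto\Od_\R:=L_\R.E$ is a bijection onto the nilpotent $L_\R$-orbits of $\lf_\R$.

Let $\pp'\subset\pp$ and $\g'_\R\subset\g_\R$ be the closed subsets of elements $x$ such that $\ad x$ has real spectrum. Their semisimple elements can be conjugated into $\pp_\R$. Hence every element of $\pp'$ is $K$-conjugate to some $s+e$, and every element of $\g'_\R$ is $G_\R$-conjugate to some $s+E$.

\subsection{Jordan $K$-classes and real induction}

A \emph{datum} is a pair $(\lf,\Od)$, with $\lf$ a real Levi subalgebra and $\Od\subset\lf\cap\pp$ a nilpotent $K_L$-orbit. Put $\cc=\cc(\lf):=\zz(\lf)\cap\pp$, so that $\cc^\bullet=\{z\in\cc\mid\g^z=\lf\}$. For $z\in\cc$ there is $z'\in\cc_\R$ with $\g^z=\g^{z'}$, because restricted roots are real on $\cc_\R$. Set
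\[
J(\lf,\Od):=K.(\cc^\bullet+\Od),\qquad S(\lf,\Od):=\overline{J(\lf,\Od)}^{\,\bullet}.
\]
The $J(\lf,\Od)$ are the \emph{Jordan $K$-classes}. They are irreducible and locally closed, and they form a finite partition of $\pp$ \cite[39.5]{TY}. The orbits in $J(\lf,\Od)$ have dimension $m=\dim\Od+\frac12\dim\g/\lf$, and the class has dimension $m+\dim\cc$. We also need:
\begin{itemize}
\item[(F4)] The closure of a Jordan $K$-class is a union of Jordan $K$-classes (\cite[Theorem~B.1]{Le}, \cite[Theorem~3.5]{BH}).
\end{itemize}

\begin{defi}
Let $(\lf,\Od)$ be a datum and $\mf\supset\lf$ a real Levi subalgebra. Choose a parabolic subalgebra $\lf_\R\oplus\nf_\R$ of $\mf_\R$. We denote by $\Ind_\lf^\mf\Od$ the set of nilpotent $K_M$-orbits $\Od'\subset\mf\cap\pp$ such that
\[
\Od'_\R\cap(\Od_\R+\nf_\R)\neq\emptyset\quad\text{and}\quad\dim\Od'=\dim\Od+\dim\nf .
\]
A datum $(\mf,\Od')$ is \emph{rigid} if $\Od'$ does not arise in this way with $\lf\ne\mf$.
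\end{defi}

By (F3), the $\Od'_\R$ are the real orbits through the generic points of $\Od_\R+\nf_\R$. There may be several of them.

\begin{lm}\label{realclosure}
Let $\cR$ be the closure of $G_\R.(\cc_\R^\bullet+\Od_\R)$ in $\g_\R$, for the classical topology. Then $\cR^\bullet$ is the union of the orbits $G_\R.(z+\Od'_\R)$ with $z\in\cc_\R$ and $\Od'\in\Ind_\lf^{\g^z}\Od$. Moreover, $\Ind$ is transitive and does not depend on the parabolic subalgebra.
\end{lm}

\begin{proof}
Choose a parabolic subalgebra $\lf_\R\oplus\nf_\R$ of $\g_\R$, and let $P:=\cc_\R+\overline{\Od_\R}+\nf_\R$. Take $z\in\cc_\R$, $y\in\overline{\Od_\R}$, and put $\mf:=\g^z$. The map $\ad(z+y)$ is invertible on $[z,\nf_\R]$. By induction along the central series of $\nf_\R$, this gives
\begin{equation}\label{Nconj}
z+y+\nf_\R=N_\R.(z+y+\nf_\R\cap\mf).
\end{equation}
Taking $z\in\cc_\R^\bullet$ and passing to closures, we get $P\subset\cR$. By the Iwasawa decomposition $G_\R.P=K_\R.P$, which is closed. So $\cR=G_\R.P$.

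For $y'\in y+\nf_\R\cap\mf$, the fact (F3) applied in $\mf$ gives
\[
\dim G.(z+y')=\dim\g/\mf+\dim M.y'\le\dim\g/\lf+\dim L.y\le 2m .
\]
Equality holds throughout exactly when $y\in\Od_\R$ and $y'\in\Od'_\R$ with $\Od'\in\Ind_\lf^\mf\Od$, computed using $\nf\cap\mf$. With \eqref{Nconj}, this describes $\cR^\bullet$.

In particular $\Ind_\lf^\g\Od$ is determined by the nilpotent elements of $\cR^\bullet$, which do not depend on $\nf$. The same applies in any real Levi subalgebra. Transitivity follows by choosing nested parabolic subalgebras and applying the inequality in (F3) twice.
\end{proof}

\subsection{Deformations of nilpotent covers}\label{covers}

A \emph{nilpotent cover} is a homogeneous space $\tilde\Od=G/H$, with $e$ nilpotent and $(G^e)^\circ\subset H\subset G^e$. Its affinization $X:=\Spec\C[\tilde\Od]$ is a normal Poisson variety, finite over $\overline{G.e}$. We grade $\C[X]$ so that linear forms on $\g$ have degree $2$. Let $\cA$ be the group of deck transformations of $\tilde\Od\to G.e$.

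Let $Q=MN$ be a parabolic subgroup, $\zz:=\zz(\mf)$, and let $\tilde\Od_M$ be a nilpotent cover for $M$, with affinization $\mu_M:X_M\to\mf$. Set
\[
Y:=G\times^Q(\zz\times X_M\times\nf),\qquad \mu_Y[g,(z,x,v)]:=g.(z+\mu_M(x)+v).
\]
The map $\mu_Y$ is proper and generically finite onto its image. The open $G$-orbit in the fibre $Y_0$ of $Y\to\zz$ over $0$ is a nilpotent cover, said to be \emph{birationally induced} from $(M,\tilde\Od_M)$. This operation is transitive. A cover is \emph{birationally rigid} if it is not birationally induced from a proper Levi subgroup.

The next theorem is due to Namikawa \cite{Na} and Losev \cite[\S2, Corollary~4.6, Proposition~4.7]{Lo}. For general covers see \cite{Ma} and \cite[Chapters~2, 4, 7]{LMM}.

\begin{thm}\label{NL}
{\rm(i)} Every nilpotent cover $\tilde\Od$ is birationally induced from a pair $(M,\tilde\Od_M)$ with $\tilde\Od_M$ birationally rigid. The pair is unique up to conjugacy. If $\tilde\Od$ is an orbit, so is $\tilde\Od_M$.

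\noindent Fix this pair, and choose $Q$ so that the base point $\tilde e\in G/H\subset Y_0$ has the form $[1,(0,x,v)]$.

\noindent{\rm(ii)} There is a finite reflection group $W\subset\mathrm{GL}(\zz)$ such that $X$ has a universal graded Poisson deformation $\cX\to\cB:=\zz/W$, a flat family with central fibre $X$, and $\Spec\C[Y]=\cX\times_\cB\zz$. The group $W$ is trivial if and only if $X$ is smooth in codimension~$2$. Graded Poisson automorphisms of $X$ extend uniquely to the family. The map $\mu_Y$ factors through a finite map $\mu:\cX\to\g$, which is the only graded Poisson map extending $X\to\g$.

\noindent{\rm(iii)} The map $z\mapsto\kappa(z,\cdot)_{\mid\g^e}$ sends $\zz$ onto the span of the differentials of the characters of $H$. It is injective if $W$ is trivial.

\noindent{\rm(iv)} If $\tilde\Od_M=\Od_M$ is an orbit, then $N_G(M,\Od_M)/M$ has order $|W|\,|\cA|$.
\end{thm}

In those references, the map in (iii) appears as the restriction map $\zz\cong H^2(Y_0^{\mathrm{reg}},\C)\to H^2(\tilde\Od,\C)$. It is surjective, and its kernel is the contribution of the leaves of codimension $2$ \cite[Lemma~2.8]{Lo}.

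\section{Elements with real spectrum}\label{nahm}

\subsection{Nahm's equations}

Consider the following system for $T=(A,B,C)\in\pp_\R\times\pp_\R\times i\kk_\R$:
\begin{equation}\label{N}
\dot A=i[B,C],\qquad \dot B=i[C,A],\qquad \dot C=i[A,B].
\end{equation}
It can be read in two \emph{pictures}:
\[
\begin{array}{l|ccccc}
 &\cG&\sfr&V&\alpha&\beta\\ \hline
\text{symmetric}&K&i\kk_\R&\pp&C&A+iB\\
\text{real}&G_\R&\pp_\R&\g_\R&B&A-iC
\end{array}
\]
In both, $\cG=K_\R\exp\sfr$ acts on $V$, the map $T\mapsto(\alpha,\beta)\in\sfr\times V$ is a $K_\R$-equivariant linear isometry, and \eqref{N} becomes
\begin{equation}\label{Nab}
\dot\beta=[\beta,\alpha],\qquad\dot\alpha=-\tfrac12[\beta,\beta^*].
\end{equation}
So $\beta$ stays in one $\cG$-orbit. Similarly $\gamma:=B+iC$ satisfies $\dot\gamma=[\gamma,A]$ and stays in one $G$-orbit. The functions $|A|^2$, $|B|^2$, $|C|^2$ all have derivative $2\langle A,i[B,C]\rangle$. Differentiating again,
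\begin{equation}\label{convex}
(|A|^2)''=(|B|^2)''=(|C|^2)''=2|\dot T|^2 .
\end{equation}

Let $\cM$ be the set of solutions on $[0,\infty)$ such that $B$ and $C$ tend to $0$. We identify a solution with its initial value. Each model pair gives an element $T_{s,e}\in\cM$:
\[
A=s+\frac{e+e^*}{2(1+t)},\qquad B=\frac{e-e^*}{2i(1+t)},\qquad C=\frac{h}{2(1+t)} .
\]
Its $\beta$ is $s+e/(1+t)$ in the symmetric picture and $s+E/(1+t)$ in the real one.

\begin{lm}\label{closed}
The set $\cM$ is closed. For $T\in\cM$, in either picture, $\beta$ has real spectrum and $|\alpha|\le|\beta|$.
\end{lm}

\begin{proof}
Let $T\in\cM$. By \eqref{convex}, $|C|^2$ is convex, and it tends to $0$. So it is nonincreasing, as are $|A|^2$ and $|B|^2$. The constant $|B|^2-|C|^2$ is $0$, whence $|\alpha|\le|\beta|$. The curve $\beta(t)$ is bounded and its limit points are Hermitian, so its spectrum is real. Also, $\gamma$ is nilpotent because it tends to $0$.

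Now let $T(0)$ be a limit of points of $\cM$. The approximating solutions are uniformly bounded. Hence $T$ exists on $[0,\infty)$, its three norms are nonincreasing, and $\gamma$ is nilpotent. By \eqref{convex}, $\int_0^\infty|\dot T|^2<\infty$. So $T(t)$ has a limit point, as $t\to\infty$, at which $[B,C]=0$. There $\gamma$ is both normal and nilpotent, hence zero. By monotonicity, $B$ and $C$ tend to $0$.
\end{proof}

\subsection{Comparison of solutions}

Fix a picture and $x\in V$. An \emph{$x$-path} is a path $g(t)$ in $\cG$ such that $\alpha:=-\dot gg^{-1}$ lies in $\sfr$ and $(\alpha,\,g.x)$ solves \eqref{Nab}. Every solution with $\beta\in\cG.x$ comes from an $x$-path.

The space $\Sigma:=K_\R\backslash\cG$ is complete, simply connected and nonpositively curved. Paths with $\dot gg^{-1}\in\sfr$ are the horizontal lifts of paths $\bar g$ in $\Sigma$. Along such a lift, tangent vectors are represented by elements of $\sfr$, and the covariant derivative is the ordinary one. The function $\phi(\bar g):=|g.x|^2$ has gradient $2[\beta,\beta^*]$, where $\beta=g.x$. So $x$-paths are the horizontal lifts of the solutions of
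\begin{equation}\label{EL}
\nabla_t\dot{\bar g}=\tfrac14\operatorname{grad}\phi .
\end{equation}
This is the Euler--Lagrange equation of $\int(\frac12|\dot{\bar g}|^2+\frac14\phi)\,dt$. For two triples, set
\[
\delta(T_0,T_1):=\min_{u\in K_\R}|T_0-u.T_1| .
\]
This pseudo-distance does not depend on the picture.

\begin{lm}\label{compare}
Let $g_0,g_1$ be $x$-paths on an interval $I$, with associated solutions $T_0,T_1$, and let $d(t):=\operatorname{dist}(\bar g_0(t),\bar g_1(t))$. Assume either that $I=[0,b]$ and $d(b)=0$, or that $I=[0,\infty)$ and $\alpha_0,\alpha_1\to0$. Then $d$ is nonincreasing and
\[
\int_I t\,\delta(T_0,T_1)^2\,dt\le\tfrac12d(0)^2 .
\]
\end{lm}

\begin{proof}
The function $D:=d^2/2$ is smooth. At a given time, write $g_1=u\exp(\xi)g_0$ with $u\in K_\R$ and $\xi\in\sfr$, so that $|\xi|=d$. The geodesic from $\bar g_0$ to $\bar g_1$ has horizontal lift $\exp(r\xi)g_0$, $0\le r\le1$. Varying $t$ produces a Jacobi field along it, represented by $\eta(r)\in\sfr$, with $\eta(0)=-\alpha_0$ and $\eta(1)=-u^{-1}.\alpha_1$. Put $b_r:=\exp(r\xi).\beta_0$, so that $b_1=u^{-1}.\beta_1$.

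The first variation formula gives $D'=\langle\eta(1)-\eta(0),\xi\rangle$. In the second variation formula the curvature term is nonnegative, and by \eqref{EL} the boundary term is $\frac14\big[\partial_r|b_r|^2\big]_0^1$. As $\ad\xi$ is self-adjoint, $\partial_r^2|b_r|^2=4|\partial_rb_r|^2$. Therefore
\[
D''\ge\int_0^1\big(|\partial_r\eta|^2+|\partial_rb_r|^2\big)dr
\ge|\alpha_0-u^{-1}.\alpha_1|^2+|\beta_0-u^{-1}.\beta_1|^2\ge\delta(T_0,T_1)^2 .
\]
Where $d>0$ we have $|d'|\le|\alpha_0-u^{-1}.\alpha_1|$, so $d'^2\le D''=d'^2+dd''$. Thus $d$ is convex. Under either hypothesis it is then nonincreasing; in the second case we use $|d'|\le|\alpha_0|+|\alpha_1|\to0$. Finally, for $b\in I$,
\[
\int_0^btD''\,dt=bD'(b)-D(b)+D(0)\le D(0).\qedhere
\]
\end{proof}

\begin{prop}\label{bijection}
In either picture, $T\mapsto\beta(0)$ is a homeomorphism from $\cM$ onto the set of elements of $V$ with real spectrum.
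\end{prop}

\begin{proof}
Two elements of $\cM$ with $\beta(0)=x$ come from $x$-paths starting at $1$. By Lemma~\ref{compare} these paths have the same image in $\Sigma$, so they coincide. This proves injectivity.

Let $x$ have real spectrum. By \S\ref{realform}, some $x$-path $g_0$ gives a model solution $T_0=T_{s,e}$. For $b\ge2$, minimize the action among paths $[0,b]\to\Sigma$ from $\bar1$ to $\bar g_0(b)$. Since $\Sigma$ is complete and $\phi\ge0$, a minimizer exists, and it solves \eqref{EL}. Its horizontal lift starting at $1$ gives a solution $T_b$ on $[0,b]$ with $\beta_b(0)=x$.

Apply Lemma~\ref{compare}, noting that $d(0)$ does not depend on $b$. The bound $d\le d(0)$ shows that $\beta_b$, and hence $\dot\alpha_b$, is bounded uniformly in $b$ and $t$. The integral bound gives a time in $[1,2]$ at which $\delta(T_0,T_b)\le d(0)$. So $\alpha_b$ is bounded on compact intervals, uniformly in $b$. A subsequence of the $T_b$ therefore converges locally uniformly to a solution $T$ on $[0,\infty)$, with $\beta(0)=x$ and $\int_0^\infty t\,\delta(T_0,T)^2dt<\infty$. Then $B$ and $C$ tend to $0$ along a sequence of times going to infinity. By \eqref{convex} they tend to $0$, so $T\in\cM$.

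The map is thus a continuous bijection. It is proper by Lemma~\ref{closed}, hence a homeomorphism.
\end{proof}

\subsection{The homeomorphism}

\begin{thm}\label{homeo}
There is a $K_\R$-equivariant homeomorphism $\Psi:\pp'\to\g'_\R$ such that
\[
\Psi\big(K.(s+e)\big)=G_\R.(s+E)
\]
for every model pair $(s,e)$. Two model pairs whose sums are $K$-conjugate are $K_\R$-conjugate.
\end{thm}

\begin{proof}
Define $\Psi$ by composing the two homeomorphisms of Proposition~\ref{bijection}. Let $T\in\cM$. Suppose that its $\beta$ is conjugate to that of $T_{s,e}$ in one picture, and to that of $T_{s_1,e_1}$ in the same picture or in the other one. All the assertions follow if we show that $(s,e)$ and $(s_1,e_1)$ are $K_\R$-conjugate.

By Lemma~\ref{compare} and the triangle inequality, $\int_0^\infty t\,\delta(T_{s,e},T_{s_1,e_1})^2dt<\infty$. So $t\delta\to0$ along some sequence of times going to infinity. Read in the symmetric picture, this provides $t_j\to\infty$ and $u_j\in K_\R$ with
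\begin{equation}\label{asym}
u_j.(s_1+e_1/t_j)=s+e/t_j+o(1/t_j).
\end{equation}
After extracting a subsequence and conjugating $(s_1,e_1)$, we may assume that $u_j\to1$. Then $s_1=s$ and $u_j.s-s=O(1/t_j)$. The compact submanifold $K_\R.s$ has tangent space $[\kk_\R,s]$ at $s$, which is orthogonal to $\g^s$. Hence the orthogonal projection of $u_j.s-s$ on $\g^s$ is $O(1/t_j^2)$. Project \eqref{asym} on $\g^s$, multiply by $t_j$ and let $j\to\infty$. This gives $e_1=e$.
\end{proof}

\section{$K$-sheets}\label{sheets}

\subsection{Closures of Jordan $K$-classes}

To apply Theorem~\ref{homeo} we must know that elements with real spectrum detect closures.

\begin{lm}\label{density}
Let $J=J(\lf,\Od)$. Then $\overline J\cap\pp'$ is the closure of $K.(\cc_\R^\bullet+\Od)$ for the classical topology.
\end{lm}

\begin{proof}
Let $J\subset\pp^{(m)}$, and let $\hat J\subset\pp\times\cc$ be the closure of the constructible set
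\[
\hat J^\circ:=\{(k.(z+n),z)\mid k\in K,\ z\in\cc^\bullet,\ n\in\Od\}.
\]
It is irreducible of dimension $m+\dim\cc$, and lies in $\pp\times_{\pp\qmod K}\cc$. By (F1), the projection $\hat J\to\overline J$ is finite, hence surjective. Again by (F1), each fibre of $p:\hat J\to\cc$ is a finite union of orbits, and these have dimension at most $m$. So all fibres have pure dimension $m$. By Remmert's open mapping theorem \cite[\S3.10]{Fi}, $p$ is open for the classical topology.

The set $\hat J\smallsetminus\hat J^\circ$ has smaller dimension than $\hat J$. Hence $\hat J^\circ\cap p^{-1}(z)$ is dense in $p^{-1}(z)$ for all $z$ in a dense Zariski open subset $\cc_1\subset\cc$.

Let $x\in\overline J\cap\pp'$ and lift it to $(x,z)\in\hat J$. Then $z$ has real spectrum, so $z\in\cc_\R$. If $U$ is an open neighbourhood of $(x,z)$, the open set $p(U)$ contains a point $z_1\in\cc_\R\cap\cc_1$. So $U$ meets $\hat J^\circ\cap p^{-1}(z_1)$, and $x$ is a limit of points of $K.(\cc_\R^\bullet+\Od)$. The other inclusion is clear.
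\end{proof}

\begin{thm}\label{induction}
For every datum $(\lf,\Od)$,
\[
S(\lf,\Od)=\bigcup_{z\in\cc(\lf)}\ \ \bigcup_{\Od'\in\Ind_\lf^{\g^z}\Od}K.(z+\Od').
\]
\end{thm}

\begin{proof}
By Theorem~\ref{homeo} and Lemma~\ref{density}, $\Psi$ maps $\overline J\cap\pp'$ onto the set $\cR$ of Lemma~\ref{realclosure}. It preserves $G$-orbits. So $S(\lf,\Od)\cap\pp'$ is the part of the right hand side where $z\in\cc_\R$. By (F4), $S(\lf,\Od)$ is a union of Jordan $K$-classes, and every class meets $\pp'$. Hence it is the union of the $J(\g^z,\Od')$ with $z\in\cc_\R$ and $\Od'\in\Ind_\lf^{\g^z}\Od$. This is the stated formula, because $\cc(\g^z)\subset\cc$ and the centralizer of any element of $\cc$ is that of an element of $\cc_\R$.
\end{proof}

Thus the slice induction of \cite{BH} coincides with real parabolic induction.

\begin{cor}\label{classif}
The map $(\lf,\Od)\mapsto S(\lf,\Od)$ induces a bijection from the $K_\R$-conjugacy classes of rigid data onto the $K$-sheets.
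\end{cor}

\begin{proof}
By the last assertion of Theorem~\ref{homeo}, two data define the same Jordan $K$-class if and only if they are $K_\R$-conjugate. In particular, rigidity depends only on the class. Every $K$-sheet has a unique dense class. A class $J$ is dense in a sheet if and only if it is not contained in $\overline{J_1}^{\,\bullet}$ for any class $J_1\ne J$. By Theorem~\ref{induction}, this says that its datum is rigid.
\end{proof}

\subsection{Rigid orbits}

We call $K.e$ rigid if the datum $(\g,K.e)$ is rigid. By Theorem~\ref{induction}, this holds if and only if $\pp^{(m)}$ has dimension $m$ at $e$, where $m=\dim K.e$.

\begin{thm}\label{rigid}
Let $(e,h,f)$ be a normal $\mathfrak{sl}_2$-triple, that is $e,f\in\pp$ and $h\in\kk$, and let $\rf$ be its centralizer in $\g$. The orbit $K.e$ is rigid if and only if both of the following hold:
\begin{itemize}
\item[{\rm(R1)}] the normalization of $\overline{G.e}$ is smooth in codimension $2$;
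\item[{\rm(R2)}] the centre of $\rf$ is contained in $\kk$.
\end{itemize}
\end{thm}

\begin{proof}
We may assume that $f=e^*$. Then $\rf$ is stable under $\theta$ and $*$, and it is a Levi factor of both $\g^e$ and $\g^E$.

Assume (R1) and (R2), and suppose that $K.e$ is not rigid. Then $E$ is a generic point of $\Od_\R+\nf_{1,\R}$ for some proper parabolic subalgebra $\qq_{1,\R}=\lf_\R\oplus\nf_{1,\R}$ of $\g_\R$ and some nilpotent orbit $\Od_\R\subset\lf_\R$. Let $\tilde\Od$ be the cover of $G.E$ birationally induced from $L.\Od_\R$. By transitivity, its pair in Theorem~\ref{NL} can be taken with $M\subset L$ and $Q\subset Q_1$, with base point above $E$.

The affinization $X$ of $\tilde\Od$ is finite over the normalization of $\overline{G.e}$ and \'etale in codimension $1$. By purity of the branch locus and (R1), $X$ is smooth in codimension $2$. So $W$ is trivial.

The character $\chi(y):=\operatorname{tr}(\ad y_{\mid\nf_1})$ of $\qq_1$ is $\kappa(z,\cdot)$ for some nonzero $z\in\zz(\lf)\subset\zz(\mf)$. By Theorem~\ref{NL}(iii), it is nonzero on $\g^E$, hence on the centre of $\rf$. By (R2) this centre is spanned by elements of $\kk_\R\cap\qq_1$. On such an element $\chi$ is real, being a trace on $\nf_{1,\R}$. It is also purely imaginary, since all the eigenvalues are. So $\chi$ vanishes on the centre of $\rf$, a contradiction.

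\smallskip

Conversely, assume that (R1) or (R2) fails. Take $H:=G^e$ if (R1) fails, and $H:=(G^e)^\circ$ otherwise. Apply Theorem~\ref{NL} to $G/H$. The involution $gH\mapsto\theta(g)H$ lifts $\iota$, fixes $\tilde e$, is graded, and changes the sign of the Poisson bracket. It is the product of a graded Poisson automorphism and a dilation. By Theorem~\ref{NL}(ii) it extends to an involution of the family $\cX\to\cB$, still denoted by $\iota$, with $\mu\circ\iota=\iota\circ\mu$.

The base $\cB$ is smooth and the family is smooth at $\tilde e$. So there is an $\iota$-equivariant exact sequence
\[
0\to[\g,e]\to T_{\tilde e}\cX\to T_0\cB\to0 .
\]
We claim that $\iota$ fixes a nonzero vector of $T_0\cB$.

If (R1) fails, then $W$ is nontrivial. The $\iota$-invariant function $\kappa(\mu,\mu)$ is the pullback of the function $q$ on $\cB$ defined by the nondegenerate form $\kappa_{\mid\zz}$. If $dq$ vanished at $0\in\cB$, this form would be a sum of products of $W$-invariant linear forms. These would then span $\zz^*$, forcing $W=1$. So $dq$ is a nonzero $\iota$-fixed covector, which proves the claim.

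Otherwise, pick $v\ne0$ in $\zz(\rf)\cap\pp$. As $H$ is connected, $\kappa(v,\cdot)_{\mid\g^e}$ is a nonzero combination of differentials of characters of $H$. Since $[\g,e]$ is the orthogonal of $\g^e$, Theorem~\ref{NL}(iii) gives $v\notin[\g,e]$ and $v\in z+[\g,e]$ for some $z\in\zz$. Moving the $\zz$-coordinate of $\tilde e\in Y$ along $tz$ gives a curve in $\cX$ whose image under $\mu$ is $e+tz$. Hence $v=d_{\tilde e}\mu(w)$ for some $w$. As $\iota(v)=v$, we may average and take $w$ fixed by $\iota$. Its image in $T_0\cB$ is nonzero, which proves the claim.

The fixed locus $\cX^\iota$ is smooth at $\tilde e$, with tangent space $(T_{\tilde e}\cX)^\iota$ \cite{Iv}. Since $[\g,e]^\iota=[\kk,e]$, its dimension there exceeds $m=\dim K.e$. The $G$-orbits in $\mu(\cX)$ have dimension at most $2m$. By semicontinuity, $\mu$ sends a neighbourhood of $\tilde e$ in $\cX^\iota$ into $\pp^{(m)}$. As $\mu$ is finite, $\pp^{(m)}$ has dimension greater than $m$ at $e$. So $K.e$ is not rigid.
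\end{proof}

\subsection{Normalizations and slices}

We first record a consequence of Theorem~\ref{NL} in $\g$; compare the study of birational sheets in \cite[\S4]{Lo}.

\begin{lm}\label{Gsmooth}
With the notation of \S\ref{covers}, assume that $\tilde\Od_M=\Od_M$ is a birationally rigid orbit. Then the normalization of $S':=\mu_Y(Y)^\bullet$ is smooth.
\end{lm}

\begin{proof}
Let $\tilde\Od$ be the birationally induced cover. A dense open subset of $Y$ is $G\times^M(\zz^\bullet+\Od_M)$. By uniqueness of the Jordan decomposition, $\mu_Y$ therefore has degree $|N_G(M,\Od_M)/M|=|W|\,|\cA|$ over its image. So $\mu$ has degree $|\cA|$. The variety $\cX=\Spec\C[Y]^W$ is normal, and $\cA$ acts faithfully on it, preserving $\mu$. Hence $\cX/\cA$ is the normalization of $\mu_Y(Y)$.

The points of $\cX$ above the nilpotent elements of $S'$ form $\tilde\Od$. At these points $\cX$ is smooth and $\cA$ acts freely. So the image in $S'$ of the singular locus of the normalization contains no nilpotent element. This image is closed and stable under $G\times\C^\times$, so it is empty by (F2).
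\end{proof}

A $K$-sheet may lie entirely in the non-normal locus of $S'$, and $\iota$ may permute the branches along it. The next proof avoids this by selecting a canonical branch.

\begin{thm}\label{smooth}
The normalization of every $K$-sheet is smooth.
\end{thm}

\begin{proof}
Let $S=S(\lf,\Od)\subset\pp^{(m)}$ be a $K$-sheet, with dense class $J$, and put $\Od_L:=L.\Od$. Apply Theorem~\ref{NL}(i) in $L$ to the orbit $\Od_L$. It gives a pair $(M,\Od_M)$, unique up to $L$-conjugacy. This pair defines a variety $Y_L\to\lf$ for $L$, and a variety $Y\to\g$ for $G$. Let $S'$ be as in Lemma~\ref{Gsmooth}, with smooth normalization $\tilde S'$. Set
\[
\Omega:=\{y\in\mu_{Y_L}(Y_L)\mid \dim L.y=\dim\Od_L,\ \g^y\subset\lf\}.
\]
Then $\Omega$ is irreducible, $\cc^\bullet+\Od\subset\Omega\subset S'$, and $G.\Omega$ is dense in $S'$. In particular $\Omega$ meets the normal locus of $S'$. So its inclusion lifts uniquely to a morphism of normalizations $\nu:\tilde\Omega\to\tilde S'$.

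By uniqueness of $(M,\Od_M)$, the set $\Omega$ is stable under $N_G(L,\Od_L)$ and under $\iota$. Hence $\iota$ preserves $S'$ and acts on $\tilde S'$. By uniqueness of the lift, $\nu$ commutes with $N_G(L,\Od_L)$ and with $\iota$.

Let $x=z+n\in\cc^\bullet+\Od$. As $z$ is central in $\lf$, the fibre of $Y_L$ above $x$ is in bijection with the fibre of $(Y_L)_0$ above $n$. This is a single point, because the induction to $\Od_L$ is birational. The variety $Y_L$ is normal and proper over $\lf$, so it surjects onto the normalization of its image. Hence there is exactly one point $\tilde x\in\tilde\Omega$ above $x$, and it is fixed by $\iota$. These points form the preimage of $\cc^\bullet+\Od$ under a finite map, so they form an irreducible variety. Put
\[
F:=\{k.\nu(\tilde x)\mid k\in K,\ x\in\cc^\bullet+\Od\}\subset(\tilde S')^\iota .
\]
This is an irreducible constructible set which maps onto $J$. The map is bijective. Indeed, if $k.x=x_1$ with $x,x_1\in\cc^\bullet+\Od$, then $k\in N_G(L,\Od_L)$, and so $k.\nu(\tilde x)=\nu(\tilde x_1)$.

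The fixed locus $(\tilde S')^\iota$ is smooth \cite{Iv}. Let $F_1$ be its component containing $F$. The map $F_1\to\pp^{(m)}$ is finite, so its image is closed and irreducible. This image contains $J$, hence equals $S$. Thus $\dim F_1=\dim F$, and $F$ is dense in $F_1$. So $F_1\to S$ is finite and generically injective, hence birational, and $F_1$ is the normalization of $S$.
\end{proof}

\begin{cor}\label{slices}
Let $S=S(\lf,\Od)$ be a $K$-sheet and $(e,h,f)$ a normal triple with $e\in S$. Let $Z$ be an irreducible component of $S\cap(e+\pp^f)$. Then $S=\overline{K.Z}^{\,\bullet}$, and the normalization of $Z$ is an affine space of dimension $\dim\cc(\lf)$. If $S$ is smooth, the slice $S\cap(e+\pp^f)$ is itself an affine space.
\end{cor}

\begin{proof}
By \cite[Proposition~2.4]{BH}, the action map $K\times(S\cap(e+\pp^f))\to S$ is smooth, $K.Z$ is dense in $S$, and $\dim Z=\dim S-\dim K.e=\dim\cc(\lf)$. Normalization commutes with smooth base change, so the normalization $\tilde Z$ is smooth.

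The slice is closed in $e+\pp^f$, because no orbit meeting $e+\pp^f$ is smaller than $K.e$. The action $t\cdot y:=t^2\,t^{-h}.y$ of $\C^\times$ contracts $Z$ to $e$. Hence $\C[\tilde Z]$ is a regular, nonnegatively graded domain with $\C$ in degree $0$, and so it is a polynomial ring. If $S$ is smooth, the slice is smooth and all its components contain $e$, so it equals $\tilde Z$.
\end{proof}

\section{Classical types}\label{classical}

\subsection{Signed diagrams}

Let $\DD$ be $\R$ or $\HH$. Let $V$ be a $\DD$-vector space with a nondegenerate $\epsilon$-Hermitian form $(\,,)$, and let $\g_\R=\uf(V)$ be the Lie algebra of its isometry group. The cases $(\DD,\epsilon)=(\R,1)$, $(\R,-1)$, $(\HH,1)$, $(\HH,-1)$ give the types BDI, CI, CII, DIII. Let $\hat K$ be the complexification of the maximal compact subgroup of the isometry group. It acts through $K$, except in type BDI, where $\hat K=\mathrm O_p\times\mathrm O_q$.

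A nilpotent $E\in\uf(V)$ has a Jordan type $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ over $\DD$, which we complete with zeros and with $\lambda_0=\infty$. The space
\[
V_d:=\ker E^d/(\ker E^{d-1}+E\ker E^{d+1})
\]
of generators of the rows of length $d$ carries the nondegenerate $(-1)^{d-1}\epsilon$-Hermitian form $(-1)^{\lfloor(d-1)/2\rfloor}(v,E^{d-1}w)$. The \emph{signed diagram} of $E$ consists of $\lambda$ and the isometry classes of the $V_d$. It determines $E$ up to isometry \cite[\S9.3]{CM}. Through the Kostant--Sekiguchi correspondence, signed diagrams label the nilpotent $\hat K$-orbits in $\pp$.

\begin{defi}
A \emph{move of size $k\ge1$} on a signed diagram is one of the following.
\begin{itemize}
\item[(a)] If $\lambda_k\ge\lambda_{k+1}+2$, shorten each of the first $k$ rows by two boxes.
\item[(b)] If $\DD=\R$, if $\lambda_{k-1}>\lambda_k=\lambda_{k+1}>\lambda_{k+2}$, and if $V_{\lambda_k}$ is symmetric of signature $(1,1)$, shorten each of the first $k-1$ rows by two boxes and the next two rows by one box.
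\end{itemize}
The two special rows in (b) receive the symplectic form. All other rows keep their forms, and we take orthogonal sums when rows acquire the same length. A diagram is \emph{terminal} if no move applies to it.
\end{defi}

This is a signed version of the Kempken--Spaltenstein algorithm, see \cite{PT}.

\subsection{Description of the sheets}

\begin{lm}\label{move}
Let $E\in\uf(V)$ have diagram $\Delta$. It is induced from the orbit $0\times\Delta'$ of a Levi subalgebra $\gl_k(\DD)\times\uf(V')$ if and only if a move of size $k$ transforms $\Delta$ into $\Delta'$.
\end{lm}

\begin{proof}
Let $\lambda,\lambda'$ be the shapes of $\Delta,\Delta'$. The first condition has two parts: there is an isotropic subspace $I\subset\ker E$ of dimension $k$ such that $E$ has diagram $\Delta'$ on $I^\perp/I$, and the complex orbit of $E$ is the induced one.

By \cite[Theorem~7.3.3]{CM}, the second part means that $\lambda$ is the collapse of $\lambda'+(2^k)$. For $\DD=\HH$ all complex multiplicities are even, and no collapse occurs. For $\DD=\R$ a collapse occurs exactly when $\lambda'_k=\lambda'_{k+1}$, this length (possibly $0$) has the parity of symplectic multiplicity spaces, and an odd number of the first $k$ rows have this length. So there are two cases:
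\begin{itemize}
\item $\lambda=\lambda'+(2^k)$, and $\lambda$ has the shape required in (a);
\item $\lambda=\lambda'+(2^{k-1},1,1)$, $\lambda$ has the shape required in (b), and $V_{\lambda_k}$ is a symmetric plane.
\end{itemize}
Conversely, every $\lambda$ of one of these two shapes arises in this way.

Put $F_j:=\ker E\cap\operatorname{im}E^{j-1}$ and $d:=\lambda_k$. In the first case take $I=F_d$. In the second take $F_{d+1}\subset I\subset F_d$, with $I/F_{d+1}$ an isotropic line of $F_d/F_{d+1}\cong V_d$. Then $I$ is isotropic of dimension $k$. Passing to $I^\perp/I$ removes the top and the bottom of each row which loses two boxes. It replaces a generator $v$ by $Ev$, which preserves the forms because of the sign in their definition. In the second case it also removes the bottom of one row of length $d$ and the top of the dual row. So $I^\perp/I$ has the diagram given by the move.

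After complexification such a subspace $I$ always exists. By Witt's theorem and (F3), the complex pairs $(E,I)$ with given $\lambda$ and $\lambda'$ form one orbit under the complex isometry group. Hence every admissible $I$ has the form above. In the second case a real one exists exactly when $V_d$ has signature $(1,1)$.
\end{proof}

\begin{thm}\label{classicalthm}
Up to $\hat K$-conjugacy, the $K$-sheets are parametrized by the pairs $(\mathbf k,\Gamma)$. Here $\mathbf k=(k_1\ge\dots\ge k_r)$ is a partition, possibly empty, and $\Gamma$ is a terminal diagram of a space $V'$ such that $V$ is the orthogonal sum of $V'$ and a hyperbolic space of dimension $2\sum k_i$.

A nilpotent $e\in\pp$ lies in a sheet with label $(\mathbf k,\Gamma)$ if and only if successive moves of sizes $k_1,\dots,k_r$ transform its diagram into $\Gamma$. The sheet then has dimension $r+\dim K.e$, and its Slodowy slice at $e$ is an affine space of dimension $r$.
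\end{thm}

\begin{proof}
The real Levi subalgebras are the $\prod_{i=1}^r\gl_{k_i}(\DD)\times\uf(V')$, where $V'$ is not a symmetric plane of signature $(1,1)$; the Lie algebra of such a plane is counted as a factor $\gl_1(\R)$. Then $\dim\cc=r$, the space $V'$ is the common kernel of $\cc_\R$, and the conjugacy class is determined by $\mathbf k$.

A nilpotent element of $\gl_k(\DD)$ is induced from zero, using the flag of kernels of its powers. So only the zero orbit is rigid there. Every proper parabolic subalgebra of $\uf(V')$ stabilizes a nonzero isotropic subspace. By transitivity and Lemma~\ref{move}, the rigid orbits of $\uf(V')$ are therefore those with a terminal diagram. The excluded plane has no terminal diagram.

Now apply Corollary~\ref{classif}, Theorem~\ref{induction}, and Lemma~\ref{move} repeatedly. The sheets are smooth by \cite[Remarks~2.5.5(1)]{Bu}, so Corollary~\ref{slices} gives the last assertion.
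\end{proof}

\begin{cor}
In types {\rm CII} and {\rm DIII} the $K$-sheets are pairwise disjoint. The sheet containing a nilpotent element $e$ of Jordan type $\lambda$ over $\HH$ has dimension
\[
\dim K.e+\sum_{k\ge1}\Big\lfloor\frac{\lambda_k-\lambda_{k+1}}2\Big\rfloor .
\]
\end{cor}

\begin{proof}
Only moves (a) occur. Such a move lowers $\lambda_k-\lambda_{k+1}$ by two and leaves the other differences unchanged. So the sizes used and the terminal diagram reached depend only on $e$, and $e$ lies in exactly one sheet. By (F2), two sheets which meet share a nilpotent element.
\end{proof}

\section{Main theorem and remarks}\label{last}

\subsection{Main theorem}

\begin{thm}\label{main}
Let $(\g,\theta)$ be a complex semisimple symmetric Lie algebra of any type.

\noindent{\rm(i)} The $K$-sheets are the varieties $S(\lf,\Od)$ such that $\Od$ satisfies {\rm(R1)} and {\rm(R2)} in $([\lf,\lf],\theta)$. Two such data give the same sheet if and only if they are $K$-conjugate. One has
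\[
\dim S(\lf,\Od)=\dim\cc(\lf)+\dim\Od+\tfrac12\dim\g/\lf .
\]

\noindent{\rm(ii)} The $K$-orbits in $S(\lf,\Od)$ are the $K.(z+\Od')$ with $z\in\cc(\lf)$ and $\Od'\in\Ind_\lf^{\g^z}\Od$. In particular, its nilpotent orbits correspond, under the Kostant--Sekiguchi bijection, to the $G_\R$-orbits parabolically induced from $\Od_\R$.

\noindent{\rm(iii)} The normalization of a $K$-sheet $S=S(\lf,\Od)$ is smooth. For every normal triple $(e,h,f)$ with $e\in S$ and every irreducible component $Z$ of $S\cap(e+\pp^f)$, one has $S=\overline{K.Z}^{\,\bullet}$, and the normalization of $Z$ is an affine space of dimension $\dim\cc(\lf)$.
\end{thm}

\begin{proof}
A datum $(\lf,\Od)$ is rigid if and only if $\Od$ is a rigid orbit for $([\lf,\lf],\theta)$. So (i) follows from Corollary~\ref{classif} and Theorem~\ref{rigid}. Part (ii) is Theorem~\ref{induction}. Part (iii) is Theorem~\ref{smooth} together with Corollary~\ref{slices}.
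\end{proof}

\subsection{Remarks and comments}\label{comments}

(1) Three features of the type A theorem of \cite{Bu} are absent from Theorem~\ref{main}, because they are false in general. Smoothness fails in type $\mathrm G_2$ \cite{BH}. Disjointness of $K$-sheets, and equidimensionality of the intersection of a $G$-sheet with $\pp$, both fail for $(\mathfrak{sp}_6,\gl_3)$; compare \cite[\S4.2(5)]{Bu}.

To see this, take $\lambda=(4,2)$, so that $\dim K.e=8$. If $V_4$ and $V_2$ have opposite signs, $e$ lies in two sheets of dimension $10$, namely $S_1$ with label $((2,1),\emptyset)$ and $S_2$ with label $((1,1),(1^2))$. If they have the same sign, $e$ lies only in $S_1$. The $G$-sheet containing $S_2$ contains all these $e$, but it does not contain $S_1$. Its intersection with $\pp$ therefore has a component of dimension less than $10$.

\smallskip

(2) The $K$-sheets containing a semisimple element are the $S(\lf,0)$. By Theorem~\ref{main}(ii), a nilpotent $e\in\pp$ lies in such a sheet if and only if the corresponding real element is a Richardson element of a parabolic subalgebra defined over $\R$.

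\smallskip

(3) In exceptional types, (R1) can be read from the singularities computed in \cite{FJLS}, and (R2) from the real form of the reductive centralizer. We have not tabulated the resulting sheets. By Theorem~\ref{smooth}, a $K$-sheet is smooth if and only if it is normal. We do not determine which $K$-sheets of exceptional type are normal.

\smallskip

(4) A centre in $\g$ only multiplies each sheet by the vector space $\zz(\g)\cap\pp$. Symmetric pairs, their sheets and their nilpotent orbits are defined over $\overline{\mathbb Q}$. So the classification and Theorem~\ref{main}(iii) carry over to the setting of \cite{Bu}, where $\g$ is reductive over any algebraically closed field of characteristic zero.

\end{document}
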